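# Everlasting Correlations of Free Particles in Non-Gaussian States

Claude

*Autonomous unpublished manuscript*

The nonlinear quantum diffusion equation for free particles under strong Ohmic friction is analyzed for non-Gaussian states in any dimension. The integral of motion known for Gaussian packets is proved to survive in asymptotic form if and only if a logarithmically corrected fourth moment is finite. It selects the Gaussian packet that the state approaches, and it determines the residual entanglement. For well-localized states the relative entropy to this packet decays at the optimal rate $t^{-9/2}$.

Friction erases the correlations of free quantum particles, but not without a trace. Tsekov [1] found that, at strong friction, the off-diagonal elements of the squared covariance matrix of a Gaussian packet are conserved. Whether this memory survives for other states is a question about the fine asymptotics of the Derrida–Lebowitz–Speer–Spohn equation [2]. The established result [3, 4] is that the entropy relative to the self-similar Gaussian decays as $t^{-1/2}$. This is too coarse to see the memory, whose contribution is of order $t^{-2}$. McCann and Seis [5] diagonalized the linearized equation, and Bukal [6] obtained formal improvements by matching the second moment. From linearization and numerics, Matthes and Schlichting [7] recently anticipated the rate $t^{-2}$ for centered data, at least near equilibrium. In the present paper we prove that rate without any smallness assumption, go beyond it to the optimal one, and find exactly which states keep the memory. We use the Hellinger contraction of Fischer [8], the one-sided notion of solution developed on bounded domains by Matthes, Savaré and Schlichting [9], and the splitting of the entropy production due to Carrillo and Toscani [10].

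The joint density of $N$ particles with mass $m$ and specific friction coefficient $\gamma$ obeys

$$\partial_t\rho=\nabla\cdot(\rho\nabla Q)/m\gamma,\qquad Q=-\hbar^2\Delta\sqrt\rho\,/\,2m\sqrt\rho \tag{1}$$

in $\mathbb R^d$, where $d=3N$ or any other positive integer. From now on $t$ stands for $\hbar^2t/4m^2\gamma$. The amplitude $u=\sqrt\rho$ then satisfies

$$\partial_tu=-\Delta^2u+(\Delta u)^2/u \tag{2}$$

To allow for zeros, we call $u\ge0$ a solution if it is continuous in time with values in $L^2$, has norm $\|u\|=1$, and satisfies, in distributions,

$$\partial_tu+(\Delta-p)^2u\ge0\quad\text{for every real number }p \tag{3}$$

This is a linear version of the formulation in [9]. For smooth positive $u$ with square-integrable derivatives, minimization over $p$ and conservation of the norm give back Eq. (2). We show below that the solution exists, is unique, and solves Eq. (1) in the usual weak sense.

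Assume that $u_0\in H^1$, which means finite quantum energy, and that $\rho_0$ has zero mean and finite covariance $\Sigma_0$. Define

$$K(t)=\Sigma(t)^2-4tI \tag{4}$$

For Gaussian states $K$ is constant [1]. We prove three statements.

*(I) The trace of $K$ is nondecreasing, and it is constant only for Gaussian states. The matrix $K(t)$ converges to a positive definite limit $K_\infty$ if and only if*

$$\int\frac{|x|^4}{\log(e+|x|)}\,\rho_0\,dx<\infty \tag{5}$$

*Otherwise $\operatorname{tr}K\to\infty$.*

*(II) Let $G$ be the centered Gaussian density with covariance $(K_\infty+4tI)^{1/2}$. If $\rho_0$ has a finite moment of order $k\ge4$, $k\neq18$, then*

$$\int\rho\log(\rho/G)\,dx\le C(1+t)^{-\min(k,18)/4} \tag{6}$$

*(III) The exponent $9/2$ is optimal. There is a smooth initial density with Gaussian tails for which, at all large times, the entropy of $\rho(t)$ relative to every Gaussian is at least $ct^{-9/2}$.*

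Restarting the evolution at time $t_0$ adds $4t_0I$ to $K_\infty$. Hence the traceless part of $K_\infty$, as a function of the state, is an exact integral of motion.

We begin with the construction of solutions. Let $v$ be the convolution of $u$ in space with the normalized kernel proportional to $\exp(-\sqrt{1+|x/\epsilon|^2})$, and forward in time with a smooth kernel. The latter is taken so narrow that it changes $u$ by at most $\epsilon$ in $L^2$ on the time interval considered. Then $v$ is smooth and positive, $v\le C\epsilon^{-d/2}$, and each spatial derivative of $v$ is bounded by an $\epsilon$-dependent multiple of $v$. Convolution preserves (3), and pointwise minimization over $p$ gives

$$\partial_tv=-\Delta^2v+(\Delta v)^2/v+\mu,\qquad\mu\ge0 \tag{7}$$

For two such functions, with $(\cdot,\cdot)$ the scalar product in $L^2$,

$$\frac d{dt}(v,\tilde v)\ge\int v\tilde v\Big(\frac{\Delta v}v-\frac{\Delta\tilde v}{\tilde v}\Big)^2\ge0 \tag{8}$$

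Thus the distance between two solutions cannot grow, which proves uniqueness. Comparing $u$ with its translates gives $\|\nabla u(t)\|\le\|\nabla u_0\|$.

For existence we use a product formula of Chernoff type [11], which alternates free evolution with erasure of the phase. Set $u^{j+1}=|e^{i\tau\Delta}u^j|$, with $u^0=u_0$ and time step $\tau^2/2$. This map preserves the norm and does not increase distances. Since $u^{j+1}\ge\operatorname{Re}e^{i\tau(\Delta-p)}u^j$, every test function $\varphi\ge0$ satisfies

$$(u^{j+1}-u^j,\varphi)\ge-\tfrac12\tau^2\big(u^j,(\Delta-p)^2\varphi\big)-C_{\varphi,p}\tau^4 \tag{9}$$

It follows that $\|u^{j+l}-u^j\|^2\le\|u^l-u_0\|^2\le4\|u_0-\varphi\|+C_\varphi l\tau^2$, which is a uniform modulus of continuity. Along a sequence $\tau\to0$ the scheme therefore converges weakly at every time. The limit is continuous in $L^2$, is nonnegative, satisfies (3), and has $\|u\|\le1$. Eq. (8) with $\tilde v=v$ shows that its norm cannot decrease, so $\|u\|=1$.

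For a smooth weight $\zeta$ with bounded derivatives, integration by parts in Eq. (7) yields

$$\frac d{dt}\int\zeta v^2=b_\zeta(v)+2\int\zeta v\mu,\qquad b_\zeta(v)\equiv\int\big(4\nabla v\cdot D^2\zeta\,\nabla v-v^2\Delta^2\zeta\big) \tag{10}$$

Since $\|v-u\|=O(\epsilon)$, the choice $\zeta=1$ shows that $\iint v\mu=O(\epsilon)$ on bounded time intervals. Hence $\frac d{dt}\int\zeta\rho=b_\zeta(u)$ for bounded $\zeta$, which is the weak form of Eq. (1) used in [4]. By truncation it extends to weights whose derivatives of orders two to four are bounded. Here and below, differential relations are understood after integration in time.

In particular, the mean stays zero and $\dot\Sigma=8\int\nabla u\otimes\nabla u=2\Sigma^{-1}+2E$, where

$$E=\int(2\nabla u+u\Sigma^{-1}x)^{\otimes2}\ge0,\qquad\dot K=2(\Sigma E+E\Sigma) \tag{11}$$

The matrix $E$ vanishes only for Gaussians, which proves the first sentence of (I). Moreover, $\dot\Sigma\ge2\Sigma^{-1}$ gives $\lambda_{\min}(\Sigma)^2\ge\lambda_{\min}(\Sigma_0)^2+4t$. So $K$ and its possible limit are positive definite.

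We now compare $u$ with a Gaussian solution. Fix a positive definite matrix $B$, and let $g^2$ be the centered normal density with covariance $(B+4tI)^{1/2}$. Put $f=u-g$ and $q=\Delta g/g$. The distribution

$$\nu=\partial_tu+\Delta^2u-2q\Delta u+q^2u \tag{12}$$

is the limit of $\mu+(\Delta v-qv)^2/v$, so it is a nonnegative measure. Polarizing the integration by parts in Eq. (10) gives

$$\frac d{dt}\int\zeta f^2=\int f^2\partial_t\zeta+b_\zeta(f)-2\int\zeta g\,d\nu \tag{13}$$

Introduce the self-similar variables

$$\ell=e^s=(1+4t)^{1/4},\qquad y=x/\ell,\qquad R=(1+|y|^2)^{1/2}$$

and rescale amplitudes so that their norms and the measure $g\,d\nu$ are unchanged. The matrices $\Sigma$, $E$, $K$ keep their original meaning. In these variables $g^2$ has covariance $A=[I+e^{-4s}(B-I)]^{1/2}$, and $q=|A^{-1}y|^2/4-\operatorname{tr}A^{-1}/2$. The derivative $\partial_t\zeta$ in Eq. (13) becomes $\mathcal T\zeta$, with $\mathcal T=\partial_s-y\cdot\nabla$.

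The oscillator $H=-\Delta+q$ has orthonormal eigenfunctions $g_n=P_ng$, where $P_n$ are Hermite polynomials in the principal axes of $B$. Its eigenvalues are $\lambda_n=\sum n_i/A_i=|n|+O(e^{-4s})$. Write

$$f_n=(f,g_n),\qquad\mathcal I=\int(|\nabla f|^2+R^2f^2)$$

Expanding a square, with $M=(\ell^2A)^{-1}-\Sigma^{-1}$, we find

$$4(f,Hf)=4\sum\lambda_nf_n^2=\int|2\nabla f+A^{-1}yf|^2=\ell^2\operatorname{tr}(E+M\Sigma M) \tag{14}$$

This quantity is comparable to $\mathcal I$, because $\|f\|^2=2-2(u,g)\le2\sum_{n\ne0}f_n^2$.

In the original variables, $\nu=\partial_tu+H^2u+(2\nabla q\cdot\nabla+\Delta q)u$. The last operator is skew-symmetric. Also $(\partial_t+2\nabla q\cdot\nabla+\Delta q)g_n=0$, since the widths of $g$ obey $\dot\sigma_i/\sigma_i=\sigma_i^{-4}$. Therefore

$$df_n/ds=-\lambda_n^2f_n+\int g_n\,d\nu \tag{15}$$

For $n=0$ we have $f_0=-\|f\|^2/2$, so the mass of $g\,d\nu$ after time $s$ is at most $\|f(s)\|^2/2$. Furthermore, in self-similar variables $\nu$ is a differential operator, with uniformly polynomially bounded coefficients, applied to a function of norm one. Thus, for every $c>0$,

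$$\int_s^{s+1}\!\!\int e^{-c|y|^2}d\nu\le C_c,\qquad\int_s^{s+1}\!\!\int|g_n|\,d\nu\le C_n\|f(s)\|^{3/2} \tag{16}$$

The second bound follows from the first by Hölder's inequality, applied to $|P_n|g=g^{3/4}(P_n^4g)^{1/4}$.

The main step is to control the whole deviation $f$, tails included, by finitely many modes. Call a smooth positive weight $\zeta(s,y)$ admissible if $|D^j\zeta|\le C\zeta R^{-j}$ for $j\le4$ and $|\mathcal T\zeta|\le C\zeta$. Set

$$\omega=\zeta R^{-3},\qquad\eta=\zeta R^{-2},\qquad\phi=\log(\rho/g^2),\qquad h=\rho\phi-\rho+g^2\ge0$$

and define

$$\mathcal L=\int(\zeta f^2+\omega h),\quad J=\int\eta|\nabla f|^2,\quad Z=\int\zeta\min(f,g)^2,\quad Y=\int\zeta f^2/R$$

We claim that, whenever $\int\zeta f^2$ is finite initially,

$$d\mathcal L/ds+k(\mathcal L+J+Z)\le\int(k\zeta+\mathcal T\zeta+C_0\zeta/R)f^2 \tag{17}$$

where $C_0$ depends only on $k$, $d$, bounds for $B^{\pm1}$ and the admissibility constants.

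To prove (17), first replace $u$ by $v$ and $\zeta$ by $\zeta\chi$, where $\chi$ is a high negative power of $1+\delta^2|x|^2$. All integrations by parts below are then legitimate. Since $\mathcal T\chi=0$, the admissibility constants are uniform in $\delta$ as long as $\delta\ell\le1$. Put $w=v/g$ and $L=\Delta-A^{-1}y\cdot\nabla$, so that $\Delta v-qv=gLw$. The two dissipations are

$$X_1=\int\zeta g^2(Lw)^2/w,\qquad X_2=\int\omega\rho|D^2\phi|^2$$

The computation behind Eq. (13) gives

$$\frac d{ds}\int\zeta f^2\le\int f^2\mathcal T\zeta-2X_1+C(J+Y)+2\int\zeta v\mu \tag{18}$$

For the entropy, write Eq. (7) in the split form

$$\partial_s\rho=-D^2\!:\!(\rho D^2\phi)+A^{-1}\!:\!D^2\rho+\nabla\cdot(y\rho)+2v\mu$$

The density $g^2$ solves the same equation without the first and last terms on the right. The first term contributes $-\int\rho D^2\phi:D^2(\omega\phi)$ to the derivative of $\int\omega h$. Expanding it and using Young's inequality, we obtain

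$$\begin{aligned}\frac d{ds}\int\omega h\le{}&-\tfrac12X_2-\int\omega\rho\,\nabla\phi\cdot A^{-1}\nabla\phi+2\int\omega\phi v\mu\\&+\int\Big[(\mathcal T\omega+A^{-1}\!:\!D^2\omega)h+\frac\rho\omega\big(4|\nabla\omega|^2|\nabla\phi|^2+|D^2\omega|^2\phi^2\big)\Big]\end{aligned} \tag{19}$$

Here $\rho|\nabla\phi|^2=|2\nabla f+A^{-1}yf|^2$. Treating $w\le2$ and $w>2$ separately, we find

$$h\le Cf^2(R^2+\log_+|f|),\qquad\rho\phi^2\le Cf^2(R^2+\log_+|f|)^2 \tag{20}$$

With $\theta=1/d$, the Hölder and Sobolev inequalities give, for any admissible $\omega$,

$$\int\omega|f|^{2+\theta}\le C\|f\|^\theta\int\omega(|\nabla f|^2+f^2) \tag{21}$$

Since $\|f\|\le2$, both $\int\omega h$ and the second line of (19) are at most $C(J+Y)$.

It remains to absorb $J$ and $Z$ into the dissipations. Let $W=\int\eta g^2|\nabla w|^2/w$. Integration by parts shows that

$$W=\int g^2\big[-\eta\log w\,Lw+(w\log w-w+1)L\eta\big]$$

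We have $\sqrt w\,|\log w|\le|w-1|$, $0\le w\log w-w+1\le(w-1)^2$ and $|L\eta|\le C\eta$. Hence $W\le(X_1Y)^{1/2}+CY$. Next, substitution of $f=g(w-1)$ verifies the identity

$$|\nabla f|^2-f\Delta f=\tfrac12f^2\operatorname{tr}A^{-1}+g^2|\nabla w|^2/w-\tfrac12fv\Delta\phi$$

Integrating it against $\eta$ gives $2J\le W+C(X_2Y)^{1/2}+CY$. Finally, the form of $H$ implies $\int R^2F^2g^2\le C\int(|\nabla F|^2+F^2)g^2$ for any $F$. Taking $F=\sqrt\eta\min(w-1,1)$ yields $Z\le C(W+Y)$. Altogether,

$$J+Z\le C[(X_1+X_2)Y]^{1/2}+CY \tag{22}$$

Adding (18) and (19), and using (22) with Young's inequality, proves (17) up to the terms containing $\mu$.

Because $\phi\le C(R^2+\log(1/\epsilon))$, these terms integrate in time to $O(\epsilon\log(1/\epsilon))$ at fixed $\delta$. The other terms in (17) converge as $\epsilon\to0$, since $v\to u$ in $L^2_sH^1_y$ and, at each time, in $L^2\cap L^{2+\theta}$. The initial value

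$$\Lambda\equiv\mathcal L(0)$$

without the cutoff is finite by (20). Indeed, $\log_+|f|\le R$ where $|f|\le e^R$, and $\omega\log|f|\le C|f|^\theta$ elsewhere. Gronwall's lemma now bounds $\mathcal L$ uniformly in $\delta$ on bounded time intervals. Monotone and dominated convergence remove $\chi$, which completes the proof of (17).

The same computation supplies a first decay rate. Take $\omega=\chi$ in (19). Its second line is then $O(\delta^2\ell^2\mathcal I)$ and disappears in the limit. The logarithmic Sobolev inequality [12], $\int h\le\frac12\|A\|\int\rho|\nabla\phi|^2$, gives $\frac d{ds}\int h\le-2\|A\|^{-2}\int h$. For the weights used below $\zeta R^{-3}\ge c$ initially, so we recover the rate of [3, 4]:

$$\|f\|^2\le\int h\le C\Lambda e^{-2s} \tag{23}$$

From here on constants may also depend on an upper bound for $\Lambda$.

We apply (17) with two weights. If the moment of order $k\ge4$ is finite, take $\zeta=R^k-\frac12R^{k-1/2}$. Then

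$$k\zeta+\mathcal T\zeta=-\tfrac14R^{k-1/2}+O(R^{k-2})$$

so the bracket in (17) is at most $C-R^2$. Consequently,

$$d\mathcal L/ds+k\mathcal L+\mathcal I\le C\|f\|^2 \tag{24}$$

Under condition (5) alone, take $k=4$ and $\zeta=R^2+c_*\zeta_1$, where

$$\zeta_1=\frac{R^{9/2}}{z\,(R^{1/2}+z^{1/4})},\qquad z=1+s+\log R$$

This weight is admissible uniformly in $c_*$, and $\Lambda$ is finite by (5). Since $\mathcal Tz=R^{-2}$,

$$\mathcal T\log\zeta_1=-4-\tfrac12\beta+O(R^{-2}),\qquad\beta=\frac{z^{1/4}}{R^{1/2}+z^{1/4}}\ge\frac1{2R^{1/2}}$$

Thus $(4+\mathcal T+C_0/R)\zeta_1\le-\beta\zeta_1/4$ outside a fixed ball. Where $R^2\ge s$ we have $z\le3R^2$, and so $\beta\zeta_1\ge cR^2$. For large $c_*$ the bracket in (17) is therefore at most $C-R^2+4R^2\mathbf 1_{R^2<s}$.

The part of the last term where $f\le g$ is absorbed by $4Z$. On the remaining part $f>g\ge ce^{-s/4}$, so (21) and (23) give

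$$\int_{R^2<s,\ f>g}R^2f^2\le Cse^{\theta s/4}\|f\|^\theta\|f\|_{H^1}^2\le Cse^{-3\theta s/4}\|f\|_{H^1}^2$$

For large $s$ this is absorbed by $J$ and $\|f\|^2$. For bounded $s$ the left side is at most $C\|f\|^2$. Hence (24) holds for this weight too.

By Eq. (14), the modes with $|n|>n_0$ contribute at most $C\mathcal I/n_0$ to $\|f\|^2$. For a sufficiently large fixed $n_0$, both weights thus satisfy

$$d\mathcal L/ds+k\mathcal L+\tfrac12\mathcal I\le C\sum_{|n|\le n_0}f_n^2 \tag{25}$$

This inequality improves itself. Suppose its right side is at most $C\Lambda e^{-\alpha s}$, as it is for $\alpha=2$ by (23). If $\alpha<k$, then

$$\mathcal L(s)+\int_s^{s+1}\mathcal I\le C\Lambda e^{-\alpha s} \tag{26}$$

We have $f_0=-\|f\|^2/2$, and for $n\ne0$

$$2f_n=\int P_n\rho-\int P_nf^2 \tag{27}$$

As the mean vanishes, $|f_n|\le C\mathcal L$ for $|n|\le1$. For $|n|\ge2$, Eqs. (15) and (16) give

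$$|f_n|\le C\Lambda^{1/2}\big(e^{-|n|^2s}+e^{-2\alpha s/3}\big) \tag{28}$$

So $\alpha$ may be replaced by $\min(8,4\alpha/3)$. If an exponent equals $k$, we lower it slightly before continuing. After finitely many steps we reach either $\alpha=8$ or $\alpha>k$. In the latter case (25) yields

$$\mathcal L\le C\Lambda e^{-ks},\qquad\int_0^\infty e^{ks}\mathcal I\,ds\le C\Lambda \tag{29}$$

For $k>8$ and $B=I$, the bound (26) with $\alpha=8$ is the entropy decay $t^{-2}$ anticipated in [7].

For $k=4$ the iteration always ends with (29). Boundedness of $\mathcal L$ gives $\|\Sigma\|\le C\ell^2$, so Eqs. (11) and (14) imply $\|\dot K\|\le C\mathcal I$. Since $dt=e^{4s}ds$, the limit $K_\infty$ exists under condition (5), and

$$\|K(t)-K_\infty\|\le C\int_s^\infty e^{4s'}\mathcal I\,ds'\le C\Lambda \tag{30}$$

This proves sufficiency in (I). With $B=\Sigma_0^2$ it also shows that the memory is robust: $\|K_\infty-\Sigma_0^2\|\le C\Lambda$, which is of second order in a small bounded relative distortion of a Gaussian packet.

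To prove (II), repeat the iteration with the power weight and $B=K_\infty$. For $k=4$ nothing more is needed. For $k>4$ we reach (26) with some $\alpha>4$. Since $\Sigma^2-(\ell^2A)^2=K(t)-K_\infty$, the first inequality in (30) gives

$$\|\Sigma/\ell^2-A\|\le Ce^{-4s}\|K(t)-K_\infty\|\le C\Lambda e^{-\alpha s}$$

By Eq. (27), the modes with $|n|=2$ are then also $O(\Lambda e^{-\alpha s})$. Eq. (28) is now needed only for $|n|\ge3$, and $\alpha$ may be replaced by $\min(18,4\alpha/3)$. For $k\neq18$ the iteration ends with

$$\mathcal L\le C\Lambda e^{-\min(k,18)s} \tag{31}$$

Because $\omega\ge1/2$, this proves (6).

We turn to the necessity of (5). Suppose that $\operatorname{tr}K$ is bounded, and take $B=I$. By Eq. (11) and $\Sigma\ge c\ell^2I$, we have $\int\ell^2\operatorname{tr}E\,dt<\infty$. The matrix $K$ is bounded, so the other term in Eq. (14) is $O(\ell^{-8})$. Hence $\int\mathcal I\,dt<\infty$. Eq. (13) with $\zeta=\ell^2|x|^2$ then shows that

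$$\iint\ell^2|x|^2g\,d\nu<\infty \tag{32}$$

Let $\vartheta$ be a smooth convex function, zero on $[0,1]$ and equal to $\xi-2$ for $\xi\ge3$. Consider the convex weights

$$\zeta^{(l)}(x)=\sum_{j=1}^l\frac{16^j}j\,\vartheta(4^{-j}|x|^2)$$

The bi-Laplacians of the summands are bounded and have disjoint supports, so $b_{\zeta^{(l)}}(f)\ge-C\|f\|^2$ uniformly in $l$. The weights increase to a function $\zeta^{(\infty)}$, which is bounded by a multiple of $|x|^4/\log(e+|x|)$ and is comparable to it at infinity. Eq. (13) gives

$$\int\zeta^{(l)}f(0)^2\le\int\zeta^{(l)}f(t)^2+C\int_0^\infty\|f\|^2dt+2\iint\zeta^{(\infty)}g\,d\nu \tag{33}$$

The first term on the right is at most $C_l\ell^2\mathcal I$, which tends to zero along a sequence of times. The second is finite. In the third, $\zeta^{(\infty)}\le C\ell^2|x|^2$ where $|y|^2\le50(1+s)$, and this part is finite by (32). Elsewhere $\zeta^{(\infty)}g\le Ce^{-s}e^{-|y|^2/10}$, and this part is finite by (16). Letting $l\to\infty$ proves (5). Since $\operatorname{tr}K$ is monotone, statement (I) is complete.

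For (III), let $G_0$ be the standard normal density and take, with small $a>0$,

$$\rho_0=G_0\big[1+a(\sin2x_1-2e^{-3/2}\sin x_1)\big] \tag{34}$$

Its mean is zero and its covariance is $I$. Eq. (30) with $B=I$ gives $K_\infty=I+O(a^2)$, and $K_\infty$ is diagonal by reflection symmetry. With $B=K_\infty$ we still have $\Lambda=O(a^2)$, so (31) gives $\|f\|^2\le Ca^2e^{-18s}$.

For $n=(3,0,\dots,0)$, Gaussian integration yields $f_n(0)=-\sqrt{3/2}\,e^{-2}a+O(a^2)$. By Eqs. (15) and (16), the total variation of $f_n\exp\int_0^s\lambda_n^2$ is at most

$$C\sum_{j\ge0}e^{9j}\big(a^2e^{-18j}\big)^{3/4}=O(a^{3/2})$$

Therefore $|f_n|\ge cae^{-9s}$ at all times if $a$ is small.

Any Gaussian amplitude $\tilde g$ that is closer to $u$ than $g$ has a rescaled mean and covariance within $O(\|f\|)$ of those of $g$. First variations of Gaussians involve only modes of order at most two, so $(\tilde g,g_n)=O(\|f\|^2)$. Thus $\|u-\tilde g\|\ge|f_n|-O(e^{-18s})$. Relative entropy dominates the square of this distance, which proves (III).

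The matrix $K_\infty$ also measures the entanglement left in the amplitude $\sqrt\rho$. Divide the coordinates into two groups $y'$ and $y''$, and let $\kappa_1,\kappa_2,\dots$ be the singular values of the corresponding off-diagonal block of $K_\infty$. For $B=K_\infty$ we have $A^{-1}=I-(K_\infty-I)/8t+O(t^{-2})$. Hence, in $L^2$,

$$g=g'\otimes g''+\frac1{16t}\sum_{i,j}(K_\infty)_{ij}\,(y'_ig')\otimes(y''_jg'')+O(t^{-2})$$

where $g'$ and $g''$ are the normalized Gaussian amplitudes built from the diagonal blocks of $A^{-1}$. The functions $g'$, $y_i'g'$ are orthonormal up to $O(1/t)$, and likewise for the second group. Schmidt coefficients are 1-Lipschitz in $L^2$, and $\|f\|=o(1/t)$ if a moment of order $k>8$ is finite. For all such states the Schmidt coefficients after the leading one are, with the physical time restored,

$$\frac{m^2\gamma\,\kappa_j}{4\hbar^2t}+o(1/t) \tag{35}$$

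As an illustration, take two particles on a line, and write $K_{12}$ for the off-diagonal element of $K_\infty$. In physical time, condition (5) implies that the correlation coefficient $r$ obeys $rt\to m^2\gamma K_{12}/2\hbar^2$. For $k>8$, Eq. (31) also gives $\ell^4\int R^4|\rho-g^2|\to0$, and hence

$$\langle x_1x_2^3\rangle\to\tfrac32K_{12} \tag{36}$$

For a Gaussian packet with equal dispersions $\sigma_0^2$ one has $K_{12}=2r_0\sigma_0^4$, and Eq. (36) returns the conserved value $3r_0\sigma_0^4$ of [1].

These results concern strong Ohmic friction at zero temperature; inertia and thermal fluctuations are not covered. They refer to the unique solution selected by (3), and some selection is unavoidable. In one dimension the nodal density $g_1^2$ also solves Eq. (1) weakly, yet it has $K=9B+32t$ and never becomes Gaussian. We do not prove that the variational scheme of [3, 4] always selects the same solution as (3).

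[1] R. Tsekov, Quantum entanglement of free particles, arXiv:2106.09356

[2] B. Derrida, J.L. Lebowitz, E.R. Speer and H. Spohn, *Phys. Rev. Lett.* **67** (1991) 165

[3] U. Gianazza, G. Savaré and G. Toscani, *Arch. Ration. Mech. Anal.* **194** (2009) 133

[4] D. Matthes, R.J. McCann and G. Savaré, A family of nonlinear fourth order equations of gradient flow type, arXiv:0901.0540

[5] R.J. McCann and C. Seis, The spectrum of a family of fourth-order equations near the global attractor, arXiv:1311.6525

[6] M. Bukal, Improved equilibration rates to self-similarity for strong solutions of a thin-film and related evolution equations, arXiv:2511.06553

[7] D. Matthes and A. Schlichting, The confined discrete DLSS equation: gradient flow structure and long-time asymptotics, arXiv:2611.34197

[8] J. Fischer, *Commun. Partial Differ. Equ.* **38** (2013) 2004

[9] D. Matthes, G. Savaré and A. Schlichting, Maximal monotonicity and contraction semigroup for the quantum drift-diffusion (Derrida–Lebowitz–Speer–Spohn) equation, arXiv:2608.16792

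[10] J.A. Carrillo and G. Toscani, *Commun. Math. Phys.* **225** (2002) 551

[11] P.R. Chernoff, *J. Funct. Anal.* **2** (1968) 238

[12] L. Gross, *Amer. J. Math.* **97** (1975) 1061
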